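\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,microtype}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ModP}{\mathrm{Mod}_p\mathrm{P}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ferm}{Ferm}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{The complexity of the fermionant of undirected planar graphs,\\ at every point and modulo every integer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mertens and Moore proved that the fermionant $\Ferm_k$ of a planar directed graph is \#P-hard for $k>2$, and that $\Ferm_2$ of a planar undirected graph is $\oplus$P-hard. We classify the fermionant of simple, undirected, unweighted planar graphs. It is \#P-hard for every algebraic $k\neq 0,1$, even on 3-connected cubic planar graphs. On bipartite planar graphs the only further exception is $k=-1$, and hardness holds even on induced subgraphs of the square lattice of maximum degree $3$. In every hard case the optimal running time is $2^{\Theta(\sqrt n)}$, assuming the randomized Exponential Time Hypothesis. For integer $k$, the planar fermionant modulo $m$ is in P if $m$ divides $2k(k-1)^j$ for some $j$, and is otherwise $\ModP$-hard for some prime $p$ dividing $m$. The tractable cases rest on a polynomial-time algorithm for each fixed derivative of $\Ferm_k$ at $k=1$.
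\end{abstract}

\section{Introduction}

Write $c(\pi)$ for the number of cycles of a permutation $\pi\in S_n$. In their work on strongly correlated electrons, Chandrasekharan and Wiese~\cite{cw} attached to an $n\times n$ matrix $A$ and a number $k$ the \emph{fermionant}
\[
\Ferm_k A=(-1)^n\sum_{\pi\in S_n}(-k)^{c(\pi)}\prod_{i=1}^n A_{i,\pi(i)}\,.
\]
It vanishes at $k=0$, is the determinant at $k=1$, and is the permanent up to sign at $k=-1$.

Mertens and Moore~\cite{mm} showed that $\Ferm_k$ is \#P-hard for $k>2$ on adjacency matrices of planar graphs. Their reduction from the Tutte polynomial works for all but a few values of $k$, but the graphs it produces are directed, and it misses the value $k=2$ that occurs in the physics. For $k=2$ they proved $\oplus$P-hardness, this time on undirected planar graphs.

We determine the complexity on undirected planar graphs for every $k$. From now on a \emph{graph} is simple, undirected and unweighted, and $\Ferm_k G$ is the fermionant of its adjacency matrix. A \emph{grid graph} is a finite induced subgraph of the lattice $\Z^2$. Values in $\Q(k)$ are written in the basis of powers of $k$.

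\begin{theorem}\label{thm:main}
Let $k\in\C$ be an algebraic number.
\begin{enumerate}
\item[(a)] If $k\notin\{0,1\}$, then $\Ferm_k$ is \#P-hard under Turing reductions on 3-connected cubic planar graphs.
\item[(b)] If $k\notin\{0,1,-1\}$, the same holds on bipartite 3-connected cubic planar graphs, and also on grid graphs of maximum degree $3$.
\end{enumerate}
\end{theorem}
\noindent
All the excluded cases are in P. In particular, $\Ferm_{-1}$ of a bipartite planar graph is the square of its number of perfect matchings, which Kasteleyn's method computes~\cite{kasteleyn}. The degree bound is also best possible, since paths and cycles are easy.

The closest results since~\cite{mm}, and before it, concern directed graphs. Up to sign, the fermionant is the restriction of the cover polynomial to a coordinate axis. Bl\"aser and Dell~\cite{bd} classified the rational points of that polynomial, and Bl\"aser and Curticapean~\cite{bc} carried almost all of the classification over to planar digraphs. De Rugy-Altherre~\cite{dra} proved that $\Ferm_k$ is \#P-hard on general $0$-$1$ matrices for rational $k\ne0,1$, including $k=2$. Datta, Kulkarni, Limaye and Mahajan~\cite{dklm} treated the permanent of planar digraphs. These reductions use the directions of the edges to control the cycles, whereas in an undirected graph every path can be traversed both ways and every edge is a $2$-cycle. On the undirected side, Dziewa-Dawidczyk and Prze\'zdziecki~\cite{ddp} proved hardness of a different function, a signed count of $2$-factors, on edge-weighted cubic planar graphs. We know of no value of $k$ for which $\Ferm_k$ was previously shown to be \#P-hard on undirected planar graphs.

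Our reduction is efficient enough to identify the running time. The randomized Exponential Time Hypothesis (rETH) states that for some $c>0$, no randomized algorithm decides 3-SAT on $\nu$ variables in time $2^{c\nu}$.

\begin{theorem}\label{thm:time}
For every algebraic $k$, the fermionant of an $n$-vertex planar graph can be computed in time $2^{O(\sqrt n)}$. Unless rETH fails, none of the \#P-hard problems in Theorem~\ref{thm:main} can be solved in time $2^{o(\sqrt n)}$.
\end{theorem}
\noindent
The upper bound is a routine use of planar separators; the contribution is the lower bound.

The $\oplus$P-hardness proof in~\cite{mm} uses only the residue of $\Ferm_2$ modulo $8$. It is one case of the following classification. For a prime $p$, the class $\ModP$ consists of the problems of deciding whether a \#P function is nonzero modulo $p$. If a $\ModP$-hard problem is in P, then $\mathrm{NP}=\mathrm{RP}$~\cite{vv}.

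\begin{theorem}\label{thm:mod}
Fix integers $k$ and $m\ge2$.
\begin{enumerate}
\item[(a)] On planar graphs, $\Ferm_k \bmod m$ is computable in polynomial time if $m$ divides $2k(k-1)^j$ for some $j\geq 1$. Otherwise it is $\ModP$-hard for some prime $p\mid m$, even for maximum degree $3$.
\item[(b)] On bipartite planar graphs, it is computable in polynomial time if $m$ divides $2k(k^2-1)^j$ for some $j\geq1$. Otherwise it is $\ModP$-hard for some prime $p\mid m$, even on grid graphs of maximum degree $3$.
\end{enumerate}
\end{theorem}
\noindent
For example, $\Ferm_2$ of a grid graph is easy modulo the divisors of the numbers $4\cdot3^j$, and hard modulo everything else.

Modulo $k-1$ the fermionant is just the determinant. The higher powers of $k-1$ need a new algorithm. The \emph{support} of a symmetric matrix with zero diagonal is the graph of its nonzero entries.

\begin{theorem}\label{thm:taylor}
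Fix $j\ge0$. Given a symmetric integer matrix $A$ with zero diagonal and planar support, we can compute the coefficient of $t^j$ in $\Ferm_{1+t}A$ in polynomial time. If the support is also bipartite, the same is true of $\Ferm_{-1+t}A$.
\end{theorem}
\noindent
The proof builds on Kenyon's use of $\SL_2$ connections to find the topology of double-dimer loops relative to a few marked faces~\cite{kenyon}. We combine this with Euler's formula to count all the loops.

Theorem~\ref{thm:main} also applies to the immanants $\Imm_\lambda A=\sum_\pi\chi_\lambda(\pi)\prod_iA_{i,\pi(i)}$, where $\chi_\lambda$ is an irreducible character of $S_n$. As shown in~\cite{mm}, $\Ferm_2$ is an explicit linear combination of the $O(n)$ immanants whose Young diagrams have at most two columns. This gives the following.

\begin{corollary}
Computing $\Imm_\lambda A$ from $\lambda$ and $A$ is \#P-hard under Turing reductions, even if $\lambda$ has at most two columns and $A$ is the adjacency matrix of a grid graph of maximum degree $3$.
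\end{corollary}
\noindent
On unrestricted matrices, immanants were classified by Curticapean~\cite{curticapean}. Mikl\'os and Riener~\cite{mr} proved hardness for many shapes on weighted planar digraphs.

\section{\#P-hardness from the permanent and finite fields}

We reduce from the permanent, one prime at a time, as Valiant did to remove negative weights~\cite{valiant}. Over a finite field every invertible operation on a gadget has finite order, so we can undo it by repeating it. This is the idea of the anti-gadgets of Cai, Kowalczyk and Williams~\cite{ckw}. It lets us avoid interpolation, and treat all values of $k$ together.

Put $\alpha=-k$. A \emph{network} is a loopless multigraph in which each edge $e$ has a pair of weights $(x_e,d_e)$, taken from a commutative ring containing $\alpha$. A \emph{cover} is a collection of vertex-disjoint cycles and single edges, called \emph{dimers}, that contains every vertex. Two parallel edges count as a cycle. Define
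\begin{equation}\label{eq:Z}
Z=\sum_{\text{covers}}\ \prod_{\text{dimers }e}d_e\prod_{\text{cycles }C}\Bigl(2\alpha\prod_{e\in C}x_e\Bigr).
\end{equation}
An edge with weights $(1,\alpha)$ is \emph{plain}, and we regard a graph as a network of plain edges. A dimer is then a transposition, and a cycle stands for its two orientations, so
\[
\Ferm_kG=(-1)^nZ(G)\,.
\]

Let the \emph{size} of a square matrix be its number of rows plus its number of nonzero entries. We assume that there are at least two rows.

\begin{proposition}\label{prop:reduction}
Let $p$ be an odd prime, let $\alpha\in\F_p\setminus\{0,-1\}$, and let $B$ be a matrix over $\F_p$ of size $s$. In time polynomial in $p$ and $s$ we can find a nonzero $\gamma\in\F_p$ and a 3-connected cubic planar graph $G$, with at most $p^{O(1)}s^2$ vertices, such that
\[
Z(G)=\gamma\per B\quad\text{in }\F_p\,.
\]
If $\alpha\ne1$ then $G$ is bipartite. In that case we may instead take $G$ to be a grid graph of maximum degree $3$.
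\end{proposition}

We fix such $p$ and $\alpha$ until the proposition is proved. The first step uses arbitrary pairs of weights. An \emph{orthogonal drawing} puts vertices at points of $\Z^2$ and draws edges as internally disjoint lattice paths. Its \emph{length} is the total length of these paths.

\begin{lemma}\label{lem:cross}
We can construct in polynomial time a connected cubic bipartite planar network $H$ with $Z(H)=\per B$, together with an orthogonal drawing of length $O(s^2)$.
\end{lemma}

\begin{proof}
The permanent of $B$ is the weighted sum of the perfect matchings of a bipartite graph, with black vertices for rows and white ones for columns. We modify this graph without changing the sum. First add edges of weight $0$ to make it connected. While some vertex $v$ has degree above $3$, replace it by a path $v'yv''$ with edges of weight $1$, giving two of the old edges to $v'$ and the rest to $v''$. The color classes still have equal sizes and equal degree sums, so we can add edges of weight $0$ to reach a cubic bipartite multigraph $K$ with $O(s)$ vertices.

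Place the $i$th vertex of $K$ at $(3i,0)$, and let its three edges rise in the columns $3i-1$, $3i$ and $3i+1$. Let the $j$th edge travel between its two columns in row $j$. This drawing has length $O(s^2)$, but it has crossings.

Replacing an edge of weight $w$ by a path with weights $w,1,1$ preserves the matching sum. Do this to both edges at each crossing, so that the crossing lies between two new short edges $b_1w_1$ and $b_2w_2$ of weight $1$. Here $b_1,b_2$ are black, and the cyclic order around the crossing is $b_1,b_2,w_1,w_2$. Turn the result into a network by giving an edge of weight $w$ the pair $(0,w)$. Cycles then have weight zero, so $Z=\per B$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[b/.style={circle,draw,fill=black,inner sep=1.8pt},w/.style={circle,draw,fill=white,inner sep=1.8pt}]
\node[b,label=above:$b_1$] (a1) at (0,1.5) {};
\node[b,label=above:$b_2$] (a2) at (2,1.5) {};
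\node[w,label=below:$w_1$] (c1) at (2,0) {};
\node[w,label=below:$w_2$] (c2) at (0,0) {};
\draw (a1)--(c1) (a2)--(c2);
\draw[->] (3,0.75)--(4,0.75);
\node[b,label=above:$b_1$] (b1) at (5.5,1.5) {};
\node[w,label=above:$w_0$] (w0) at (7,1.5) {};
\node[b,label=above:$b_2$] (b2) at (8.5,1.5) {};
\node[w,label=below:$w_1$] (w1) at (8.5,0) {};
\node[b,label=below:$b_0$] (b0) at (7,0) {};
\node[w,label=below:$w_2$] (w2) at (5.5,0) {};
\draw[very thick] (b1)--(w0)--(b2)--node[right]{$-1$}(w1)--(b0)--(w2)--node[left]{$-1$}(b1);
\draw (w0)--(b0);
\end{tikzpicture}
\caption{Removing a crossing. Unlabeled edges have $d=1$, and only the thick edges have $x\neq0$.}
\label{fig:hexagon}
\end{figure}

Now replace each crossing pair by the hexagon $b_1w_0b_2w_1b_0w_2$ with chord $w_0b_0$, as in Figure~\ref{fig:hexagon}. Set $d=-1$ on $b_1w_2$ and $b_2w_1$, and $d=1$ on the other five edges. Set $x=0$ on the chord, $x=1/\alpha$ on one side of the hexagon, and $x=1$ on the other five sides. The resulting network $H$ is connected, cubic, bipartite and planar. Its only cycles of nonzero weight are the hexagons, each of weight $2$.

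Let $X\subseteq\{b_1,b_2,w_1,w_2\}$ be the set of corners not covered from outside the hexagon. If $X$ has unequal numbers of black and white vertices, then $X\cup\{b_0,w_0\}$ has no cover. Otherwise its covers have the following total weights:
\[
\begin{array}{c|c|c|c|c}
X&\emptyset&\{b_1,w_1\}\text{ or }\{b_2,w_2\}&\{b_1,w_2\}\text{ or }\{b_2,w_1\}&\{b_1,b_2,w_1,w_2\}\\ \hline
\text{weight}&1&1&1-1=0&1-1-1+2=1
\end{array}
\]
The last entry comes from three perfect matchings and the hexagon itself. These are exactly the weights contributed by the crossing pair, so $Z(H)=\per B$. After scaling the drawing by a constant, we have room for a fixed orthogonal drawing of the hexagon at each crossing.
\end{proof}

Without the cycle term, this hexagon is a form of the familiar matchgate that simulates a crossing up to sign~\cite{cg}. The cycle corrects the sign.

To simulate the weights, we need to describe how a piece of a network looks from outside. A \emph{gadget} is a network with some vertices designated as \emph{terminals}. A \emph{partial cover} is a collection of vertex-disjoint dimers, cycles and \emph{strands} that contains every nonterminal vertex. A strand is a path between two distinct terminals, with weight $\prod x_e$; we distinguish a one-edge strand from a dimer. The \emph{load} of a terminal is $0$ if it is untouched, $1$ if it is the end of a strand, and $2$ otherwise. The \emph{pattern} of a partial cover records the loads and the pairing of terminals by strands. The \emph{signature} of the gadget assigns to each pattern the total weight of the partial covers having it.

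Suppose two edge-disjoint gadgets meet only in common terminals, and we keep some of their terminals as terminals of the union. A partial cover of the union is a pair of partial covers whose loads sum to at most $2$ at each terminal we keep, and to exactly $2$ at the others. The two patterns determine the new pattern and the number of new cycles. Hence the signature of the union is a bilinear function of the two signatures. In particular, $Z$ depends on any gadget inside a network only through its signature, and does so linearly.

A \emph{link} is a connected plane gadget of plain edges with the following properties. It has two terminals, which have degree $1$ and lie on the outer face; all other vertices have degree $3$; and its signature vanishes on the loads $(2,0)$ and $(0,2)$. We write the signature as $(a,b,c)$, listing its values on the loads $(0,0)$, $(1,1)$ and $(2,2)$. A single edge with weights $(x,d)$ has signature $(1,x,d)$. So if $a\ne0$ we say that the link \emph{realizes} $(b/a,c/a)$: substituting it for an edge with these weights multiplies $Z$ by $a$. A link is \emph{bipartite} if it has a proper $2$-coloring in which its terminals differ.

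\begin{lemma}\label{lem:links}
Every pair $(x,d)\in\F_p^2$ is realized by a link, which can be constructed along with its signature in time $p^{O(1)}$. If $\alpha\ne1$, the link is bipartite and series-parallel.
\end{lemma}

\begin{proof}
Let $\iota$ be the link consisting of one plain edge. Given links $e,f,g$, form a new link $\langle e,f,g\rangle$ by connecting three pieces in series: $\iota$, then $e$ and $f$ in parallel, then $g$. This operation preserves being bipartite and series-parallel. If $e$ realizes $(x,d)$, $f$ has signature $(a,b,c)$, and $g$ realizes $(x',d')$, then the signature of $\langle e,f,g\rangle$ is a nonzero multiple of
\begin{equation}\label{eq:compose}
\bigl(c+2\alpha xb+da,\ \ x'(b+xa),\ \ \alpha d'a\bigr).
\end{equation}
The three entries correspond to the outer two pieces being both unused, both strands, or both dimers. Note that we allow $a=0$.

To a link realizing $(x,d)$ we assign the \emph{point} $(x,\delta)$, where $\delta=d-\alpha x^2$. Let $E\subseteq\F_p^2$ be the set of points of links, restricted to bipartite series-parallel links if $\alpha\ne1$. The point of $\iota$ is $(1,0)$. We show that $E=\F_p^2$ using two closure properties.

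First, \emph{$E$ is an affine subspace.} For $P=(x,\delta)$ define invertible linear maps of $\F_p^3$ by
\[
\tau_P(a,b,c)=\bigl(a,\ b+xa,\ c+2\alpha xb+(\delta+\alpha x^2)a\bigr),\qquad \psi(a,b,c)=(c,b,\alpha^2a).
\]
Then $\tau_P\tau_Q=\tau_{P+Q}$, and a link has point $P$ exactly when its signature is a nonzero multiple of $\tau_P(1,0,0)$. If $e$ has point $P$, then by~\eqref{eq:compose} the operation $f\mapsto\langle e,f,\iota\rangle$ acts on signatures as $\Phi_P=\psi\tau_P$, up to a nonzero scalar. Since $\Phi_P$ permutes $\F_p^3$, we can apply $\Phi_P^{-1}$ to any given vector by applying $\Phi_P$ fewer than $p^3$ times. Moreover,
\[
\Phi_P^{-1}\Phi_Q=\tau_{Q-P}\,.
\]
So from links with points $P,Q,R$ and any $j\in\F_p$, we obtain a link with point $R+j(Q-P)$. It is at most $O(p^4)$ times as large as the largest of the three.

Second, by~\eqref{eq:compose} the operation $g\mapsto\langle\iota,\iota,g\rangle$ changes the realized pair from $(x,d)$ to $(x/(2\alpha),d/4)$. Thus \emph{$E$ is closed under the map}
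\[
D(x,\delta)=\Bigl(\frac{x}{2\alpha},\ \frac\delta4+\kappa x^2\Bigr),\qquad\text{where }\kappa=\frac{\alpha^2-1}{4\alpha}\,.
\]
Since $\alpha\neq-1$, we have $\kappa\ne0$ unless $\alpha=1$.

We claim that $E$ has a point with $x\ne1$. If $2\alpha\ne1$, take $D(1,0)=(1/(2\alpha),\kappa)$. If $2\alpha=1$, then $\kappa\ne0$, so $E$ contains the whole line $x=1$. Choose $e$ realizing $(1,1-3\alpha)$. Then $\langle e,\iota,\iota\rangle$ realizes $(2,\alpha^2)$, proving the claim. Hence $E$ contains a line through $(1,0)$ on which $x$ takes every value. Let $P_x$ denote its point with first coordinate $x$.

Suppose $\alpha\ne1$. Then
\[
D(P_1)+D(P_{-1})-2D(P_0)=(0,2\kappa)
\]
is a second, independent direction of $E$, so $E=\F_p^2$.

Suppose $\alpha=1$. Our line passes through $(1,0)$ and $(1/2,0)$, so it is $\delta=0$, and we need one point off it. Take a path $u\,v_1v_2v_3\,v$ with terminals $u,v$. Join each $v_i$ to the vertex $y_i$ of a new triangle $y_iz_iz_i'$, and double the edge $z_iz_i'$. All edges are plain, except that $y_2z_2$ is replaced by a link realizing $(-1,1)$, which exists since its point is $(-1,0)$.

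Put $(\ell_1,\ell_2,\ell_3)=(1,-1,1)$. The $i$th triangle contributes $4\ell_i$ if $v_iy_i$ is unused, and $4$ if $v_iy_i$ is a dimer. Up to a nonzero overall factor, the effect is that the path may leave $v_i$ uncovered, with weight $\ell_i$. The signature on the loads $(2,0)$ and $(0,2)$ is therefore $1+\ell_2\ell_3=0$ and $1+\ell_1\ell_2=0$, and its other entries are proportional to
\[
(\ell_1\ell_2\ell_3+\ell_1+\ell_3,\ 1,\ \ell_2)=(1,1,-1).
\]
This is a link with point $(1,-2)$, so again $E=\F_p^2$.

In either case every point is reached by a bounded number of uses of these constructions, which gives the time bound.
\end{proof}

Next we find two modifications that $Z$ cannot detect. To \emph{insert a ladder} with $N$ rungs between two disjoint plain edges $u_1v_1$ and $u_2v_2$, subdivide each with $N$ new vertices, numbered starting from $u_i$, and join the two $j$th vertices for each $j$. All new edges are plain.

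\begin{lemma}\label{lem:ladder}
Replacing a plain edge by a plain path of length congruent to $1$ modulo $2(p-1)$ does not change $Z$. Moreover, we can find in time $p^{O(1)}$ a positive even $N\le p^{O(1)}$ such that inserting a ladder with $N$ rungs does not change $Z$.
\end{lemma}

\begin{proof}
A plain path of length $2r+1$ has signature $(\alpha^r,1,\alpha^{r+1})$, with zero on the loads $(2,0)$ and $(0,2)$. This equals $(1,1,\alpha)$ when $p-1$ divides $r$.

A gadget with terminals $u_1,u_2,v_1,v_2$ has $16+24+3=43$ possible patterns. Adding the edge $v_1v_2$ acts on its signature by a linear map $U$. Leaving the edge unused contributes the identity, and using it strictly increases the total load. So $U-I$ is nilpotent, and $U$ is invertible.

Now attach a pendant plain edge at $v_i$, and make its far end the terminal in place of $v_i$. If the old load is $0$, $1$ or $2$, the new edge must be a dimer, part of a strand, or unused, respectively. So load $l$ becomes $2-l$, the pairing is kept, and the weight is multiplied by $\alpha$ or $1$. This is an invertible linear map $V_i$.

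The signature of the ladder is obtained from that of the two original edges by applying $(V_1V_2U)^N$. As $V_1V_2U$ permutes $\F_p^{43}$, iterating it returns to the original signature within $p^{43}$ steps. Let $N$ be twice the first return time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Take $H$ from Lemma~\ref{lem:cross}, and replace each edge by a link from Lemma~\ref{lem:links}. We get a connected cubic plane multigraph $G_0$ of plain edges, with $p^{O(1)}s^2$ vertices, which is bipartite if $\alpha\ne1$. It satisfies $Z(G_0)=\gamma\per B$, where $\gamma\ne0$ is the product of the first entries of the signatures of the links. It remains to put $G_0$ into the two required forms without changing $Z$.

\medskip\noindent\emph{3-connected graphs.}
Let $e=u_1u_2$ lie on a face $F$, and let $u_1v_1$ and $u_2v_2$ be the edges just before and after $e$ on the boundary walk of $F$. To \emph{brace} $e$, insert the ladder of Lemma~\ref{lem:ladder} between these two edges, drawing the rungs in $F$ alongside $e$. This requires $u_1,u_2,v_1,v_2$ to be distinct. Bracing preserves $Z$ and keeps the multigraph cubic and plane. It also preserves bipartiteness, since $u_1,u_2$ have opposite colors and $N$ is even.

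If $e$ is a bridge, the four vertices are distinct. After bracing, $e$ and all new edges lie on $4$-cycles, except for the last segment of each $u_iv_i$. That segment is a bridge only if $u_iv_i$ was. So the number of bridges decreases, and we repeat until there are none.

Now each edge separates two different faces, and two edges form a cut exactly when they separate the same two faces. Call such edges \emph{bad}. Let $\{e,f\}$ be a cut, with $e=u_1u_2$, with faces $F,F'$, and with sides $S_1\ni u_1$ and $S_2\ni u_2$. The edge $f$ does not meet $u_i$, since otherwise the third edge at $u_i$ would be a bridge. Hence $v_i\in S_i$, and we may brace $e$ in $F$. Let $F_i\ne F,F'$ be the third face at $u_i$. Its boundary is connected and avoids $e$ and $f$, so it lies in $S_i$. Thus $F_1\ne F_2$.

Bracing divides $F$ into quadrilaterals $Q_1,\dots,Q_N$ and a remainder $Q_{N+1}$. Put $Q_0=F'$. For $1\le j\le N$, the sides of $Q_j$ border the four distinct faces $Q_{j-1},F_1,Q_{j+1},F_2$. So none of these sides is bad, and in particular $e$ is not. The remaining edges correspond to the old edges other than $e$, and separate the same faces as before, with $Q_{N+1}$ in place of $F$. Hence no bridge appears, and the number of bad edges decreases. We repeat until there are none.

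Each of the two phases multiplies the size by $O(N)$. The result is a 3-edge-connected cubic multigraph on more than two vertices, and is therefore simple and 3-connected.

\medskip\noindent\emph{Grid graphs.}
Let $\alpha\ne1$, and start again from $G_0$. Each link has an orthogonal drawing in a box of side $p^{O(1)}$ with its terminals on opposite sides: recursively, draw $\langle e,f,g\rangle$ with $e$ above $f$ and $g$ to their right. Scale the drawing of $H$ by $p^{O(1)}$, and put these boxes on its edges. This gives an orthogonal drawing of $G_0$ of length $p^{O(1)}s^2$. Scale it by a further factor of $20p$.

We want black vertices at points with even coordinate sum, and white vertices at points with odd sum. Each vertex is a T-junction. If its parity is wrong, choose local coordinates in which it is at $(0,0)$ with its stem pointing up. Move it to $(1,0)$, and reroute the stem through $(1,1),(1,2),(0,2)$. Now every edge is a path of odd length.

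Replacing a straight piece $(0,0),(1,0),(2,0)$ by the detour $(0,0),(0,1),(1,1),(2,1),(2,0)$ lengthens a path by $2$. Add at most $p-2$ detours to each edge, starting four units apart in the middle half of one straight segment of length $20p$, so that its length becomes $1$ modulo $2(p-1)$. Two lattice points of the final drawing are at distance $1$ only if they are consecutive on one of the paths. So these points induce a subdivision of $G_0$, and by Lemma~\ref{lem:ladder} it has the same value of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\Z[t]$ be the primitive minimal polynomial of $-k$, and let $f_0$ be its leading coefficient. Call a prime $p$ \emph{good} if $f$ has a root modulo $p$ and $p\nmid 2f_0f(0)f(-1)$; in part (b) we also require $p\nmid f(1)$. The divisibility conditions exclude only finitely many primes. By the Chebotarev density theorem, the good primes have positive density among all primes. So the first $r$ of them are bounded by a polynomial in $r$, and we can find them, with a root $\bar\alpha\in\F_p$ of $f$ for each, by exhaustive search. We have $\bar\alpha\notin\{0,-1\}$, and $\bar\alpha\ne1$ in part (b).

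For a graph $G$, the value $Z(G)$ is an integer polynomial in $-k$, so its coordinates in the power basis lie in $\Z[1/f_0]$. The homomorphism $\Z[1/f_0][k]\to\F_p$ with $-k\mapsto\bar\alpha$ sends it to the value of $Z(G)$ over $\F_p$ with parameter $\bar\alpha$. By Proposition~\ref{prop:reduction}, one evaluation of $\Ferm_k$ on a graph of the required kind therefore gives $\per B\bmod p$.

If $B$ is an $n\times n$ matrix of zeros and ones, then $0\le\per B\le n!$, so its residues modulo the first $n^2$ good primes determine it. Computing this permanent is \#P-hard~\cite{valiant}.
\end{proof}

\section{Tight running times from isolation and separators}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
For the lower bound we use a single prime, following the treatment of the $0$-$1$ permanent by Dell, Husfeldt, Marx, Taslaman and Wahl\'en~\cite{dell}. We need two known facts. First, Valiant's reduction~\cite{valiant}, as presented in~\cite[Section 3]{dell}, turns a 3-CNF formula $\varphi$ with $r$ clauses into an integer matrix $B_\varphi$ of size $O(r)$ such that
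\begin{equation}\label{eq:sat}
\per B_\varphi=\pm2^i\cdot\#\mathrm{SAT}(\varphi)\quad\text{for some }i\geq0.
\end{equation}
Second, rETH implies that satisfiability cannot be decided in time $2^{o(r)}$, even under the promise that $\varphi$ has at most one satisfying assignment. This is due to Calabro, Impagliazzo, Kabanets and Paturi~\cite{cikp}; see also~\cite[Section 2]{dell}.

Fix a good prime $p$. Under the promise, $\varphi$ is satisfiable if and only if $\per B_\varphi\not\equiv0\pmod p$. Since $p$ is constant, Proposition~\ref{prop:reduction} reduces this question to one fermionant of a graph with $n=O(r^2)$ vertices. A running time of $2^{o(\sqrt n)}$ would thus contradict rETH.

For the upper bound, triangulate the input using edges with weights $(0,0)$. A plane triangulation has a sphere-cut decomposition of width $w=O(\sqrt n)$, computable in polynomial time~\cite{st,dpbf}. This is a recursive bipartition of the edge set, down to single edges, in which each proper part lies in a closed disk on the sphere and shares at most $w$ vertices with the remaining edges, all on the boundary of the disk.

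View each part as a gadget with the shared vertices as terminals. Strands in a disk do not cross, so a pattern that occurs is specified by labeling each terminal with $0$, $2$, or a left or right parenthesis. There are at most $4^w$ such patterns. We compute the signature of each part from those of its two halves by running through at most $16^w$ pairs of patterns. All values are integer polynomials in $\alpha$ of polynomial bit length, so the total time is $2^{O(\sqrt n)}$.
\end{proof}

\section{$\ModP$-hardness from the permanent and Hamiltonian cycles}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Let $h=k-1$ in part (a), and $h=k^2-1$ in part (b). Then $m$ divides some $2kh^j$ if and only if every prime power $p^a$ dividing $m$ satisfies $p\mid h$ or $p^a\mid 2k$.

Suppose this holds. By the Chinese remainder theorem we may treat each $p^a$ separately. If $p\mid h$, write $k=1+t$, or in part (b) possibly $k=-1+t$, with $p\mid t$. Then $\Ferm_kG\bmod p^a$ is determined by the coefficients of $t^0,\dots,t^{a-1}$. These are supplied by Theorem~\ref{thm:taylor}, which we prove in the next section. If $p\nmid h$, then $p^a\mid2k$. This forces $p\mid k$, since for $p=2$ the number $h$ is odd. Hence $p^a\mid k^2$ as well. For $n\ge3$ every cover contains a cycle or two dimers, so $Z(G)\equiv0\pmod{p^a}$ by~\eqref{eq:Z}.

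Now suppose that $p^a\mid m$, where $p\nmid h$ and $p^a\nmid2k$. If $p\nmid k$, then $p$ is odd, because $kh$ is even. Also $\alpha=-k$ differs from $0$ and $-1$ in $\F_p$, and from $1$ in part (b). Proposition~\ref{prop:reduction} and~\eqref{eq:sat} then let us decide whether $\#\mathrm{SAT}(\varphi)$ is nonzero modulo $p$, which is $\ModP$-complete.

If $p\mid k$, we extend the argument that Mertens and Moore gave for $k=2$. Let $p^v$ be the largest power of $p$ dividing $2k$, so that $v<a$. Let $n\ge5$. A cover other than a Hamiltonian cycle either has a cycle and another component, or has at least three dimers. Its weight is then a multiple of $2k^2$ or of $k^3$, and in either case of $p^{v+1}$. Thus
\[
Z(G)\equiv-2k\cdot\#\mathrm{Ham}(G)\pmod{p^{v+1}},
\]
and $\Ferm_kG\bmod m$ determines the number of Hamiltonian cycles modulo $p$. The MIT Hardness Group~\cite{mit} proved that every NP search problem reduces parsimoniously to Hamiltonian cycle on undirected grid graphs of maximum degree $3$. So counting these cycles modulo $p$ is $\ModP$-hard.
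\end{proof}

\section{Polynomial time from laminations and Pfaffians}

Let $A$ be as in Theorem~\ref{thm:taylor}. Let $G$ be a connected planar graph on the same $n$ vertices that contains the support of $A$. Draw $G$ with straight edges and polynomially bounded integer coordinates~\cite{fpp}. If a cover $\omega$ of $G$ has $d(\omega)$ dimers and $\ell(\omega)$ cycles, then
\begin{equation}\label{eq:w}
\Ferm_kA=\sum_\omega w(\omega)\,k^{d(\omega)+\ell(\omega)},\qquad
w(\omega)=(-1)^n\prod_{\text{dimers }e}\bigl(-A_e^2\bigr)\prod_{\text{cycles }C}\Bigl(-2\prod_{e\in C}A_e\Bigr).
\end{equation}
Our main task is to compute the moments of $\ell(\omega)$ with respect to the weights $w$.

Choose \emph{punctures} $z_1,\dots,z_r$ in distinct faces of $G$, so that the vertical line through each contains no vertex and no other puncture. A \emph{lamination} is an isotopy class of finite, possibly empty, collections of disjoint simple closed curves in $\R^2\setminus\{z_1,\dots,z_r\}$, each enclosing at least one puncture. A cover defines a lamination by discarding its dimers and the cycles that enclose no puncture. Let $W(\Lambda)$ be the sum of $w(\omega)$ over the covers with lamination $\Lambda$.

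The next lemma is an algorithmic form of Kenyon's method~\cite[Sections 3 and 4]{kenyon}. It needs no bipartiteness, because $w$ already carries the signs of the determinant.

\begin{lemma}\label{lem:lam}
For fixed $r\geq1$, we can list in polynomial time all laminations $\Lambda$ with $W(\Lambda)\ne0$, together with $W(\Lambda)$ and the set of punctures enclosed by each curve of $\Lambda$.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_r\in\SL_2(\C)$. The \emph{holonomy} of an oriented path is an ordered product, with a factor $M_i$ whenever the path crosses the upward ray from $z_i$ from left to right, and $M_i^{-1}$ whenever it crosses from right to left. On closed curves this gives an arbitrary representation of the fundamental group of the punctured plane. Define
\[
T_\Lambda(M_1,\dots,M_r)=\prod_{C\in\Lambda}\tfrac12\tr(\text{holonomy of }C).
\]
Orientations do not matter, since $\tr M=\tr M^{-1}$ in $\SL_2$. We use the theorem of Fock and Goncharov~\cite{fg} that the functions $T_\Lambda$ are linearly independent; see also~\cite[Section 4]{kenyon} and~\cite[Theorem 1.1]{cm}.

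Let $h_{uv}$ be the holonomy of the edge from $u$ to $v$. Put $K_{uv}=A_{uv}h_{uv}$ on edges and $K_{uv}=0$ elsewhere, so that $K_{vu}$ is the adjugate of $K_{uv}$. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For any such array, the $2n\times2n$ matrix with blocks $JK_{uv}$ is antisymmetric, and the identity of Dyson and Mehta (\cite{dyson}; see~\cite[Section 3.3]{kenyon}) states that
\[
\Pf(JK_{uv})=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\prod_{\text{cycles }(v_1\cdots v_l)\text{ of }\pi}\tfrac12\tr\bigl(K_{v_1v_2}K_{v_2v_3}\cdots K_{v_lv_1}\bigr).
\]
Transpositions, and cycles enclosing no puncture, have trivial holonomy. Therefore
\begin{equation}\label{eq:pf}
\Pf(JK_{uv})=\sum_\Lambda W(\Lambda)\,T_\Lambda\,.
\end{equation}

We next list polynomially many laminations that include all those coming from covers. The vertical lines through the punctures divide the plane into $r+1$ strips, counting the two half-planes. Each puncture divides its line into two rays, so each strip is bounded by at most four rays. The cycles of a cover have at most $n$ edges in total, so they cross each line at most $n$ times.

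The curves of the lamination meet each strip in arcs. If some arc has both ends on one ray, take an innermost such arc. Together with a segment of the ray it bounds a disk without punctures, and we push it across the ray. This removes two crossings and creates none. Eventually every arc joins two different rays. There are then at most six types of arc in each strip, each occurring at most $n$ times. Since the arcs are disjoint, these multiplicities determine how their endpoints are paired, and hence determine the lamination.

So we run through the at most $(n+1)^{6(r+1)}$ lists of multiplicities. We keep those for which the arcs can be drawn disjointly, the numbers of endpoints agree on the two sides of each ray, and every resulting curve encloses a puncture. Tracing a curve gives its holonomy as a word of length $O(rn)$. It encloses $z_i$ exactly when it crosses the upward ray from $z_i$ an odd number of times.

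Finally, substitute
\[
M_i=\begin{pmatrix}1&a_i\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b_i&1\end{pmatrix}\begin{pmatrix}1&c_i\\0&1\end{pmatrix}.
\]
Such matrices are dense in $\SL_2(\C)$, so the $T_\Lambda$ remain linearly independent. The Pfaffian and each listed $T_\Lambda$ become rational polynomials of degree $O(rn)$ in $3r$ variables. As $r$ is fixed, we can find all their coefficients in polynomial time by evaluation at integer points and interpolation. After we discard repeated polynomials from the list, \eqref{eq:pf} is a linear system of polynomial size whose unique solution gives the $W(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
Let $C$ be a cycle of $G$. For each face $f$, let $y_f=1$ if $C$ encloses $f$, and $y_f=0$ otherwise. Write $e^+,e^-$ for the faces on the two sides of an edge $e$, and choose a face $f(v)$ at each vertex $v$. An edge $e$ lies on $C$ when $(y_{e^+}-y_{e^-})^2=1$, and inside $C$ when $y_{e^+}y_{e^-}=1$. A vertex $v$ lies strictly inside $C$ when $y_{f(v)}=1$ and $v$ is not on $C$. Since $G$ is connected, Euler's formula for the interior of $C$ gives
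\[
1=\sum_fy_f-\sum_ey_{e^+}y_{e^-}+\sum_vy_{f(v)}\Bigl(1-\frac12\sum_{e\ni v}(y_{e^+}-y_{e^-})^2\Bigr).
\]
Expand this using $y_f^2=y_f$. It takes the form $1=\sum_S\beta_S\prod_{f\in S}y_f$, where $S$ runs over $O(n)$ nonempty sets of at most three faces, and the rational numbers $\beta_S$ do not depend on $C$. Summing over the cycles of a cover gives
\[
\ell(\omega)=\sum_S\beta_SN_S(\omega),
\]
where $N_S(\omega)$ is the number of cycles of $\omega$ that enclose every face of $S$. Consequently, for $i\geq1$,
\[
\sum_\omega w(\omega)\,\ell(\omega)^i=\sum_{S_1,\dots,S_i}\beta_{S_1}\cdots\beta_{S_i}\sum_\omega w(\omega)\,N_{S_1}(\omega)\cdots N_{S_i}(\omega).
\]
To evaluate the inner sum, put one puncture in each of the at most $3i$ faces of $S_1\cup\dots\cup S_i$. The product $N_{S_1}\cdots N_{S_i}$ depends only on the lamination of $\omega$, so Lemma~\ref{lem:lam} computes the sum. For $i=0$ the moment is $\det A$. Thus every fixed moment is computable in polynomial time, and so is every fixed coefficient of
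\[
L_A(t)=\sum_\omega w(\omega)(1+t)^{\ell(\omega)}.
\]

It remains to account for the dimers. Expand $(1+t)^{d(\omega)}$ as the sum of $t^{|Y|}$ over all subsets $Y$ of the dimers of $\omega$. By~\eqref{eq:w},
\[
\Ferm_{1+t}A=\sum_{\text{matchings }Y}\ \prod_{e\in Y}\bigl(-tA_e^2\bigr)\cdot L_{A-Y}(t),
\]
where $A-Y$ is $A$ with the rows and columns of the matched vertices deleted, and $L=1$ for the empty matrix. Only the $n^{O(j)}$ matchings with $|Y|\le j$ affect the coefficient of $t^j$, and each $A-Y$ has planar support. This proves the first claim.

Now let the support be bipartite. We may assume that $n$ is even, since otherwise the fermionant vanishes. By Kasteleyn's theorem~\cite{kasteleyn}, we can give signs to the edges in polynomial time so that a cycle of length $2l$ has sign $(-1)^{l+1}$ whenever the remaining vertices have a perfect matching. Let $A'$ be the symmetric matrix obtained by applying these signs to $A$. In a permutation that contributes to the fermionant, all cycles are even. So each cycle of length $2l$, including each transposition, acquires the sign $(-1)^{l+1}$. The product of these signs is $(-1)^{n/2+c(\pi)}$, and hence
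\[
\Ferm_{-1+t}A=(-1)^{n/2}\Ferm_{1-t}A'.
\]
The second claim now follows from the first.
\end{proof}

\section{Conclusion}

Can the randomness be removed from the hypothesis of Theorem~\ref{thm:time}? Our links have constant size only for a constant prime, and that is why we need isolation. We do not know whether the same bound follows from the deterministic or counting versions of the Exponential Time Hypothesis.

The exponent of the algorithm in Theorem~\ref{thm:taylor} grows with $j$. By Theorem~\ref{thm:main} the problem is \#P-hard when $j$ is part of the input, but this leaves open a running time of the form $g(j)\,n^{O(1)}$.

Finally, that algorithm uses planarity through both Euler's formula and laminations. It would be interesting to know the complexity of even the first derivative of $\Ferm_k$ at $k=1$ on general undirected graphs.

\end{document}
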